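# A short proof of the Harnack inequality for the fractional linearized Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Harnack inequality and Hölder estimate of Maldonado and Stinga for fractional powers of the linearized Monge–Ampère operator, under their doubling hypothesis. We extend the solution by two variables instead of one. The extended operator is then $L-\Delta_y$ for every order $s$, with no degenerate weight, and the maximum principle reduces the theorem to the local Harnack inequality. We prove that inequality too. The Harnack constants turn out to be independent of $s\in(0,1)$.

## 1. Introduction

For $\varphi\in C^3(\mathbb R^n)$ with $D^2\varphi>0$, put

$$\delta_\varphi(x,z)=\varphi(z)-\varphi(x)-\nabla\varphi(x)\cdot(z-x),\qquad S_\varphi(x,r)=\{z:\delta_\varphi(x,z)<r\},$$

$$d\mu_\varphi=\det D^2\varphi\,dx,\qquad L_\varphi u=-\operatorname{tr}\big((D^2\varphi)^{-1}D^2u\big).$$

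The *sections* $S_\varphi(x,r)$ are bounded, open and convex. The doubling hypothesis is

$$\mu_\varphi(S)\le C_d\,\mu_\varphi(\tfrac12S)\quad\text{for every section }S,\tag{DC}$$

where $\frac12S$ is the contraction of $S$ about its center of mass.

Fix a section $S_0$. Let $L=L_\varphi$, with domain

$$\mathcal D=\{v\in C(\overline{S_0})\cap W^{2,n}_{\rm loc}(S_0):\ v|_{\partial S_0}=0,\ Lv\in C(\overline{S_0})\},$$

and let $P_t=e^{-tL}$. As in [MS], for $v\in\mathcal D$ and $0<s<1$,

$$L^sv=\frac1{\Gamma(-s)}\int_0^\infty(P_tv-v)\,\frac{dt}{t^{1+s}}.\tag{1}$$

**Theorem 1.** *Assume (DC). There are $\theta,\alpha\in(0,1)$ and $C>1$, depending only on $n$ and $C_d$, with the following property. Let $0<s<1$, let $v\in\mathcal D$ be nonnegative in $S_0$, and let $f=L^sv$. If $S_\varphi(x_0,R)\Subset S_0$ and $F=\sup_{S_\varphi(x_0,R)}|f|$, then*

$$\sup_{S_\varphi(x_0,\theta R)}v\le C\Big(\inf_{S_\varphi(x_0,\theta R)}v+R^sF\Big),\tag{2}$$

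*and, for $x\in S_\varphi(x_0,\theta R)$,*

$$|v(x)-v(x_0)|\le C\Big(\frac{\delta_\varphi(x_0,x)}R\Big)^{\varrho}\big(v(x_0)+R^sF\big),\qquad \varrho=\min\{s,\alpha\}.\tag{3}$$

Replacing $R$ by $R/\theta$ gives the main theorem of Maldonado and Stinga [MS, Theorem 1.3], with $K_9=1/\theta$ and any $\kappa\in(0,1)$.

The Hölder estimate in the arXiv text of [MS] is printed without the factor $R^{-\varrho}$. That factor is necessary. Replacing $(\varphi,R)$ by $(\lambda\varphi,\lambda R)$ preserves $C_d$, the sections and $R^sF$, but multiplies $\delta_\varphi$ by $\lambda$. Without the factor, letting $\lambda\to0$ would force every such $v$ to be locally constant.

### Previous work

The Harnack inequality for $L_\varphi u=0$ is due to Caffarelli and Gutiérrez [CG], and to Maldonado [M1] under (DC) alone.

To my knowledge, [MS] contains the only proof of the fractional theorem in this generality. It uses the extension method of [CS, ST, GMS], which leads to the equation $-LV+|z|^{2-1/s}V_{zz}=0$. For $s\ne\frac12$ this equation is degenerate or singular on $\{z=0\}$, exactly where $V=v$, so the local theorem does not apply. Sections 7–14 of [MS] rebuild the theory for it. They prove a critical density estimate in three cases, local boundedness, a weighted Poincaré inequality, a second critical density estimate, and a weak Harnack inequality by a covering argument. The required energy bound comes from identifying $L^s$ with a spectral fractional power.

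Stinga and Vaughan [SV] later treated uniformly elliptic nondivergence operators. They use the same degenerate extension, with sliding paraboloids, explicit barriers and a covering lemma. Extensions of the fractional Laplacian in higher codimension appear in [CFV], again with a weight.

### What is new

The main new step is Lemma 2, a positivity-preserving extension to $S_0\times\mathbb R^2$ whose operator has no weight and does not depend on $s$. One comparison argument then reduces Theorem 1 to the local inequality (Section 3). This also removes the dependence of the Harnack constants on $s$.

One could finish by quoting [M1]. Instead, Section 4 proves the local inequality directly, so that no Harnack, Poincaré or Sobolev inequality is assumed. No covering lemma, John–Nirenberg inequality or weak Harnack inequality is needed. We use no result of [MS], and we neither need nor reprove its auxiliary theorem on the degenerate equation.

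### Standard facts used

**(F1) Engulfing** [G, Theorem 3.3.7]. Under (DC) there is $K_0=K_0(n,C_d)\ge1$ such that $x\in S_\varphi(w,r)$ implies $S_\varphi(w,r)\subset S_\varphi(x,K_0r)$.

For $\delta=\delta_\varphi$ this says $\delta(x,z)\le K_0\max\{\delta(w,x),\delta(w,z)\}$. Taking first $z=w$, we obtain, with $K=\max\{K_0^2,2\}$,

$$\delta(z,x)\le K\delta(x,z),\qquad \delta(x,z)\le K\big(\delta(x,w)+\delta(w,z)\big)\quad\text{for all }x,z,w.\tag{Q}$$

This is our only use of (DC).

**(F2) The semigroup in (1)** [AS; Lu, Chapters 2–3]. The operator $L$ is closed, and the $P_t$ are positive contractions of $C(\overline{S_0})$. For $v\in\mathcal D$, the map $t\mapsto P_tv$ takes values in $\mathcal D$. In the supremum norm it is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with $\frac d{dt}P_tv=-LP_tv=-P_tLv$.

**(F3) The Dirichlet problem** [GT, Theorems 6.13 and 3.1]. Let $(a^{ij})$ be $C^1$ and positive definite on $\mathbb R^N$, and let $\Sigma$ be bounded, open and convex. Then $a^{ij}\partial_{ij}h=0$ has a solution $h\in C^2(\Sigma)\cap C(\overline\Sigma)$ with any continuous boundary data. It lies between the minimum and maximum of the data.

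**(F4) Maximum points.** If $g\in W^{2,n}_{\rm loc}$ has a local maximum at $x$ and $Lg$ is continuous near $x$, then $Lg(x)\ge0$. Otherwise, for small $\varepsilon>0$, the function $g-\varepsilon|\cdot-x|^2$ would be a subsolution near $x$ with a strict interior maximum. This contradicts Aleksandrov's maximum principle [GT, Theorem 9.1].

## 2. An extension by two variables

Caffarelli and Silvestre [CS] interpret their extension as a radial function of "$2-2s$ extra variables". Sonine's classical integral for Bessel functions raises such a dimension by averaging against a positive kernel. Raising it to $2$ leads to the formula below, which we verify directly.

For $y\in\mathbb R^2$ put $\rho=|y|^2/4$. On functions of $\rho$ we have $\Delta_y=\partial_\rho\,\rho\,\partial_\rho$. Define

$$b(y)=\frac{\rho^s}{\Gamma(1+s)^2},\qquad\text{so that}\qquad \Delta b=\frac{\rho^{s-1}}{\Gamma(s)^2}>0\quad(y\ne0).$$

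**Lemma 2.** *Let $0\le v\in\mathcal D$ and $f=L^sv$. There is a continuous $W\ge0$ on $\overline{S_0}\times\mathbb R^2$ with $W(\cdot,0)=v$ and the following properties for $y\ne0$: it is $C^2$ in $y$, $W(\cdot,y)\in\mathcal D$, and*

$$(L-\Delta_y)W=f(x)\,\Delta b(y).\tag{4}$$

*Proof.* Set

$$k(\tau)=c\int_0^\tau e^{\sigma-\tau}\sigma^{s-1}\,d\sigma,\qquad c=\frac1{\Gamma(s)^2\,\Gamma(1-s)}.$$

Then $k>0$ and

$$k'(\tau)=c\,\tau^{s-1}-k(\tau).\tag{5}$$

Splitting the integral at $\tau/2$ gives $k(\tau)\le C_s\tau^{s-1}$, and by (5) a bound of the same form holds for $|k'|$. Substituting $\sigma=\xi\tau$ and integrating first in $\tau$, we find

$$\int_0^\infty k(\tau)\frac{d\tau}\tau=c\,\Gamma(s)\int_0^1\xi^{s-1}(1-\xi)^{-s}\,d\xi=1.$$

Define $W(\cdot,y)=U(|y|^2/4)$, where $U$ is the $C(\overline{S_0})$-valued integral

$$U(\rho)=\int_0^\infty P_{\rho/\tau}v\;k(\tau)\frac{d\tau}\tau .$$

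By (F2), $U$ is continuous and nonnegative, and $U(0)=v$. Since $L$ is closed and $\|LP_tv\|\le\|Lv\|$, we have $U(\rho)\in\mathcal D$, and $L$ passes under the integral.

Let $g(t)=P_tv-v$, so that $\|g(t)\|\le\min\{t\|Lv\|,2\|v\|\}$. For $\rho>0$,

$$U(\rho)=v+\int_0^\infty g(t)\,k(\rho/t)\,\frac{dt}t .$$

The bound on $k'$ allows differentiation under the integral, because $\int_0^\infty\|g(t)\|t^{-1-s}dt<\infty$. By (5) and (1),

$$\rho U'(\rho)=\int_0^\infty g(t)\,\frac\rho t\,k'\Big(\frac\rho t\Big)\frac{dt}t=c\,\Gamma(-s)\rho^sf-\int_0^\infty g(\rho/\tau)\,k(\tau)\,d\tau .$$

We may differentiate again, because $g'(t)=-LP_tv$ is bounded and continuous and $k(\tau)/\tau$ is integrable. Since $s\Gamma(-s)=-\Gamma(1-s)$, we get

$$(\rho U')'=-\frac{\rho^{s-1}}{\Gamma(s)^2}f+LU.$$

This is (4). ∎

## 3. Proof of Theorem 1

We use the following local inequality, proved in Section 4.

**Proposition 3.** *Let $\Phi\in C^3(\mathbb R^N)$ with $D^2\Phi>0$, and suppose that $\delta_\Phi$ satisfies (Q). There are $\theta\in(0,1)$ and $H>1$, depending only on $N$ and $K$, such that every nonnegative $C^2$ solution of $L_\Phi u=0$ in a section $S_\Phi(x_0,R)$ satisfies*

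$$\sup_{S_\Phi(x_0,\theta R)}u\le H\inf_{S_\Phi(x_0,\theta R)}u.$$

Take $N=n+2$ and $\Phi(x,y)=\varphi(x)+|y|^2/2$. Then $L_\Phi=L-\Delta_y$, and

$$\delta_\Phi\big((x,y),(x',y')\big)=\delta_\varphi(x,x')+\tfrac12|y-y'|^2$$

satisfies (Q), because both summands do. Let $W$ be given by Lemma 2. For $0<r\le R$ let $\Sigma_r=S_\Phi((x_0,0),r)$. Its slice at $y=0$ is $S_\varphi(x_0,r)$.

**Comparison.** By (F3), there is $h\ge0$ with $L_\Phi h=0$ in $\Sigma_r$ and $h=W$ on $\partial\Sigma_r$. We claim that

$$|W-h|\le2Fr^s\quad\text{in }\Sigma_r.\tag{6}$$

For $\varepsilon>0$ and either sign, consider

$$Z=\pm(W-h)+(F+\varepsilon)\,b+\varepsilon\log|y|\qquad\text{on }\overline{\Sigma_r}\setminus\{y=0\}.$$

It attains its maximum, since $Z\to-\infty$ uniformly as $y\to0$. At an interior maximum we would have $\Delta_yZ\le0$ and, by (F4), $LZ\ge0$. But $\log|y|$ is harmonic, so (4) gives

$$(L-\Delta_y)Z=(\pm f-F-\varepsilon)\,\Delta b<0.$$

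Hence the maximum lies on $\partial\Sigma_r$, where $W=h$. Since $\Gamma>0.88$ on $[1,2]$, we have $0\le b\le2r^s$ on $\overline{\Sigma_r}$. Therefore $Z\le2(F+\varepsilon)r^s+\varepsilon\log\sqrt{2r}$. Letting $\varepsilon\to0$ proves (6) for $y\neq0$, and continuity gives it for $y=0$.

**Harnack inequality.** Apply Proposition 3 to $h$ with $r=R$, and use (6):

$$\sup_{\Sigma_{\theta R}}W\le H\inf_{\Sigma_{\theta R}}W+2(H+1)FR^s.\tag{7}$$

Restricting to $y=0$ proves (2).

**Hölder estimate.** Let $\omega(r)$ be the oscillation of $W$ on $\Sigma_r$. The solution $h-\inf_{\Sigma_r}W$ takes values in $[0,\omega(r)]$. Proposition 3 and (6) therefore give

$$\omega(\theta r)\le(1-1/H)\,\omega(r)+4Fr^s\qquad(0<r\le R).\tag{8}$$

Choose $\alpha\in(0,1)$ with $\theta^\alpha\ge1-1/(2H)$. Put $\varrho=\min\{s,\alpha\}$ and $a=v(x_0)+R^sF$. By (7), $\omega(\theta R)\le4Ha\le8Ha\,\theta^\varrho$. Induction using (8) gives

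$$\omega(\theta^jR)\le8Ha\,\theta^{j\varrho}\qquad(j\ge1).$$

Given $x\in S_\varphi(x_0,\theta R)\setminus\{x_0\}$, choose $j\ge1$ with $\theta^{j+1}R\le\delta_\varphi(x_0,x)<\theta^jR$. This proves (3) with $C=8H/\theta$. ∎

*Remark.* Sections 2 and 3 also apply to the uniformly elliptic operators with Hölder coefficients considered in [SV], with balls in place of sections and the Krylov–Safonov inequality in place of Proposition 3. They give the Harnack inequality of [SV, Theorem 1.1] with constants independent of $s$.

## 4. Proof of the local inequality

We combine three classical ideas: sliding paraboloids ([Sa], and [Le] in this geometry), Moser's logarithmic estimate [Mo], and point selection as in [KS]. The use of the divergence structure and a Poincaré inequality under (DC) follows [M1, M2, MS], as does the passage to Legendre coordinates. The argument is short because we work with sets that are convex in those coordinates.

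In this section $\delta,S,\mu$ refer to $\Phi$, and $C$ denotes constants depending only on $N$ and $K$. We write $g_E$ for the $\mu$-average of $g$ over $E$. Define *balls* by reversing the arguments of $\delta$:

$$B(x,r)=\{z:\delta(z,x)<r\}.$$

By (Q),

$$S(x,r/K)\subset B(x,r)\subset S(x,Kr),\qquad z\in B(x,r)\ \Rightarrow\ B(z,r)\subset B(x,2Kr).\tag{9}$$

For a unit vector $e$, the function $\gamma(t)=\delta(0,te)$ satisfies

$$t\gamma'(t)=\delta(0,te)+\delta(te,0)\ge(1+1/K)\gamma(t).$$

Hence $\Phi$ grows superlinearly, and $\nabla\Phi$ is a diffeomorphism of $\mathbb R^N$. It carries $\mu$ to Lebesgue measure.

If $p=\nabla\Phi(z)$, then $\delta(z,x)=\Phi^*(p)+\Phi(x)-p\cdot x$, where $\Phi^*$ is the Legendre transform. This is a convex function of $p$ that vanishes at $\nabla\Phi(x)$. So **$\nabla\Phi(B(x,r))$ is convex**, and its dilation by $\lambda\geq 1$ about $\nabla\Phi(x)$ contains $\nabla\Phi(B(x,\lambda r))$. Thus

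$$\mu(B(x,\lambda r))\le\lambda^N\mu(B(x,r))\qquad(\lambda\ge1).\tag{10}$$

**Lemma 4.** *Let $B=B(x,r)$, and let $u>0$ be $C^2$ near $\overline B$. If $L_\Phi u\le0$ and $u\le Mu(x)$ in $B$, then*

$$\mu\big(B\cap\{u>u(x)/2\}\big)\ge(2K^2M)^{-N}\mu(B).$$

*Proof.* Normalize $u(x)=1$. Put $\varepsilon=1/(2K^2M)$ and $\chi=\Phi-2\varepsilon r\,u$. For $\xi\in B(x,\varepsilon r)$, maximize

$$z\mapsto u(z)-\frac{\delta(\xi,z)}{2\varepsilon r}$$

over $\overline B$. The value at $x$ exceeds $\frac12$. For $z\in\partial B$, (Q) gives $r=\delta(z,x)\le K^2(\delta(\xi,z)+\varepsilon r)$, so the value there is at most $M-(M-\frac12)=\frac12$.

The maximum is therefore attained at an interior point $z$. This point satisfies $\nabla\chi(z)=\nabla\Phi(\xi)$ and belongs to

$$E=\{z\in B:\ u(z)>\tfrac12,\ D^2\chi(z)\ge0\}.$$

Thus $\nabla\Phi(B(x,\varepsilon r))\subset\nabla\chi(E)$.

On $E$, the matrix $(D^2\Phi)^{-1}D^2\chi$ has nonnegative eigenvalues and trace $N+2\varepsilon rL_\Phi u\le N$. Its determinant is therefore at most $1$. By (10) and the area formula,

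$$\varepsilon^N\mu(B)\le\mu(B(x,\varepsilon r))\le\int_E\det D^2\chi\,dz\le\mu(E).\qquad∎$$

**Lemma 5.** *Let $u>0$ be a $C^2$ solution of $L_\Phi u=0$ near $\overline{S(x,2Kr)}$. Put $w=\log u$ and $B=B(x,r)$. There is $C_0=C_0(N,K)$ such that, for every $E\subset B$ of positive measure,*

$$|w_E-w_B|\le C_0\,\frac{\mu(B)}{\mu(E)}.\tag{11}$$

*Proof.* Let $G=(D^2\Phi)^{-1}\nabla w\cdot\nabla w$ and $S=S(x,2Kr)$. Let $\zeta=2Kr-\delta(x,\cdot)$, which vanishes on $\partial S$. The cofactor matrix $A$ of $D^2\Phi$ is divergence free, so

$$\operatorname{div}(A\nabla w)=-G\det D^2\Phi,\qquad \operatorname{div}(A\nabla\zeta)=-N\det D^2\Phi .$$

Testing the first identity with $\zeta^2$ gives $\int_S\zeta^2G\,d\mu=2\int_S\zeta A\nabla w\cdot\nabla\zeta\,dz$. Apply Cauchy–Schwarz, and then test the second identity with $\zeta$:

$$\int_S\zeta^2G\,d\mu\le4\int_SA\nabla\zeta\cdot\nabla\zeta\,dz=4N\int_S\zeta\,d\mu\le8NKr\,\mu(S).$$

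By (9) and (10), $\zeta\ge Kr$ on $B$ and $\mu(S)\le C\mu(B)$. Hence $G_B\le C/r$.

For $p,q$ in the convex set $\Omega=\nabla\Phi(B)$, define a path in $B$ by

$$z_t=(\nabla\Phi)^{-1}\big((1-t)p+tq\big),\qquad0\le t\le1.$$

Since $D^2\Phi(z_t)\dot z_t=q-p$, (Q) gives

$$\int_0^1D^2\Phi(z_t)\dot z_t\cdot\dot z_t\,dt=(q-p)\cdot(z_1-z_0)=\delta(z_0,z_1)+\delta(z_1,z_0)\le4K^2r.$$

By Cauchy–Schwarz,

$$|w(z_1)-w(z_0)|^2\le4K^2r\int_0^1G(z_t)\,dt .$$

Average this over $(p,q)\in\Omega\times\Omega$. For $t\ge\frac12$ and fixed $p$, the map $q\mapsto(1-t)p+tq$ sends $\Omega$ into itself with Jacobian at least $2^{-N}$. So the average of $G(z_t)$ is at most $2^NG_B$. For $t\le\frac12$, exchange $p$ and $q$. We obtain

$$\frac1{\mu(B)^2}\int_B\int_B|w(z)-w(z')|^2\,d\mu(z)\,d\mu(z')\le2^{N+2}K^2r\,G_B\le C.$$

Thus $\int_B|w-w_B|\,d\mu\le C_0\mu(B)$, which implies (11). ∎

*Proof of Proposition 3.* By considering $u+\varepsilon$, we may assume $u>0$. Multiplying $\Phi$ by a positive constant preserves (Q) and the equation, so we may also assume $R=17K^7$.

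Put $w=\log u$ and $B_0=B(x_0,2K)$. By (9), $S(x,8K^4)\subset S(x_0,16K^7)$ for $x\in B_0$. So Lemma 5 applies to every ball with center in $B_0$ and radius at most $4K^3$.

For $x\in B_0$, (Q) and (9) give $B_0\subset B(x,4K^3)\subset B(x_0,8K^4)$. By (10) and (11), the averages of $w$ over $B_0$ and $B(x,4K^3)$ differ by at most $C$. We can pass from a radius $r\le1$ to $4K^3$ in at most $C+\log_2(1/r)$ steps, each at most doubling the radius. Each step changes the average by at most $2^NC_0$. With $\beta=2^NC_0/\log2$, it follows that

$$|w_{B(x,r)}-w_{B_0}|\le C+\beta\log(1/r)\qquad(x\in B_0,\ 0<r\le1).\tag{12}$$

Call $(x,r)$ *admissible* if $0<r\le1$ and $B(x,r)\subset B_0$. Let

$$m=\sup\{r^\beta u(x):(x,r)\text{ admissible}\}<\infty .$$

By (9), $(z,1)$ is admissible for every $z\in B(x_0,1)$, so $u\le m$ on $B(x_0,1)$.

Choose an admissible pair with $r^\beta u(x)\ge m/2$, and put $r'=r/(2K)$ and $B=B(x,r')$. For $z\in B$, the pair $(z,r')$ is admissible by (9). Hence

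$$u(z)\le m\,(r')^{-\beta}\le2(2K)^\beta u(x).$$

By Lemma 4, the set $E=B\cap\{w>w(x)-\log2\}$ satisfies $\mu(B)\le C\mu(E)$. Now (11) and (12) give

$$w(x)\le w_E+\log2\le w_B+C\le w_{B_0}+\beta\log(1/r)+C .$$

Therefore

$$\sup_{B(x_0,1)}w\le\log m\le\log2+\beta\log r+w(x)\le w_{B_0}+C.$$

This argument used only (11) and $L_\Phi u\le0$. It also applies to $1/u$, because (11) is unchanged under $w\mapsto-w$ and $L_\Phi(1/u)=-2G/u\le0$. Hence

$$\sup_{B(x_0,1)}(-w)\le-w_{B_0}+C.$$

Adding the two estimates bounds the oscillation of $\log u$ on $B(x_0,1)\supset S(x_0,1/K)$ by a constant depending only on $N$ and $K$. This proves Proposition 3 with $\theta=1/(17K^8)$, and completes the proof of Theorem 1. ∎
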